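\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1.05in]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Sharp asymptotics for the Yaglom mean of slightly subcritical branching Brownian motion with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For binary branching Brownian motion with drift $-\sqrt{2+2\eps}$ and killing at the origin, the expected population size given survival converges as time tends to infinity. Liu showed that the logarithm of the limit is of order $1/\sqrt{\eps}$. We prove that the limit is asymptotic to $C\eps^{9/4}e^{\pi^2/(2\sqrt{\eps})}$ as $\eps\to0$, express $C$ through the critical travelling wave, and compute the first correction. We also give an asymptotic equivalent of the conditional mean at time $t$ when $t\to\infty$ and $\eps\to0$ at arbitrary relative rates.
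\end{abstract}

{\small MSC: Primary 60J80; secondary 60J65; 35K57}

\section{Introduction}

In branching Brownian motion (BBM) with absorption, each particle follows a Brownian motion with drift $-\rho$, splits in two at rate $1$, and is removed when it hits $0$. We write $P^x_{-\rho}$ and $E^x_{-\rho}$ for probability and expectation when the process starts from one particle at $x>0$, and $N_t$ for the number of particles alive at time $t$. By a theorem of Kesten \cite{Kesten}, extinction is certain exactly when $\rho\geq\sqrt2$. This paper concerns the slightly subcritical regime, in which $\rho^2/2-1=\eps\in(0,1)$ and $\eps$ tends to $0$.

At the critical drift, Kesten's estimates of the survival probability were sharpened by Berestycki, Berestycki and Schweinsberg \cite{BBS}, and an asymptotic equivalent was found by Maillard and Schweinsberg \cite{MS}. For fixed $\eps>0$, Harris and Harris \cite{HH} proved that there is a constant $K_\eps>0$ such that, for every $x>0$,
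\begin{equation}\label{HH}
\lim_{t\to\infty}\frac{\sqrt{2\pi t^3}}{x}e^{-\rho x+\eps t}P^x_{-\rho}(N_t>0)=K_\eps,
\qquad
\lim_{t\to\infty}E^x_{-\rho}[N_t\,|\,N_t>0]=\frac{2}{\rho^2K_\eps}.
\end{equation}
We call the second limit the Yaglom mean. Liu \cite{Liu} studied its divergence at criticality and showed that, for small $\eps$,
\begin{equation}\label{Liu}
e^{C_1/\sqrt\eps}\leq\lim_{t\to\infty}E^x_{-\rho}[N_t\,|\,N_t>0]\leq e^{C_2/\sqrt\eps}
\end{equation}
with unspecified constants $C_1,C_2>0$. Berestycki, Liu, Mallein and Schweinsberg \cite{BLMSy} later constructed the Yaglom limit of the whole configuration and proved that, under this law, the logarithm of the population size is typically of order $\eps^{-1/3}$. The mean is therefore carried by rare events, which their limit theorem does not describe. To our knowledge, \eqref{Liu} is the best estimate of the mean proved so far.

Our main result replaces \eqref{Liu} by an asymptotic expansion. It involves one constant which is not elementary. Let $w$ be the critical Fisher--KPP travelling wave, that is, the increasing solution of
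\begin{equation}\label{wave}
\tfrac12w''-\sqrt2\,w'+w-w^2=0,\qquad w(-\infty)=0,\quad w(+\infty)=1.
\end{equation}
It is unique up to translation. We select the translate for which $\int_{\mathbb R}ze^{-\sqrt2z}w(z)^2dz=0$ and set
\begin{equation}\label{kappa}
\kappa=2\int_{\mathbb R}e^{-\sqrt2z}w(z)^2\,dz.
\end{equation}
Equivalently, $e^{-\sqrt2z}w(z)=\kappa|z|+o(1)$ as $z\to-\infty$; see Lemma \ref{Lwave}.

\begin{Theo}\label{main}
As $\eps\to0$,
\[
\lim_{t\to\infty}E^x_{-\rho}[N_t\,|\,N_t>0]
=\frac{\eps^{9/4}}{\sqrt2\,\pi^2\kappa}\exp\bigg\{\frac{\pi^2}{2\sqrt\eps}+\frac{2\pi^2-3}{24}\sqrt\eps+O\Big(\eps\log^3\frac1\eps\Big)\bigg\}.
\]
\end{Theo}

In particular, the threshold for both constants in \eqref{Liu} is $\pi^2/2$. Theorem \ref{main} deals with an iterated limit, and we can also treat the double limit. Let $\theta=\theta(\eps,t)>0$ be the solution of $\theta-\arctan\theta=\eps^{3/2}t/\pi$, and put
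\begin{equation}\label{Gamma}
\Gamma(\eps,t)=\frac{\pi}{\sqrt\eps}\arctan\theta+\psi(\theta),\qquad
\psi(\theta)=\frac34\big(1+\theta^{-2}\big)\log\big(1+\theta^2\big).
\end{equation}

\begin{Theo}\label{double}
Fix $x>0$. If $\eps\to0$ and $t\to\infty$, with no restriction on the relative rates, then
\[
E^x_{-\rho}[N_t\,|\,N_t>0]\sim\frac{e^{\Gamma(\eps,t)}}{\kappa\sqrt{2\pi t^3}}.
\]
\end{Theo}

When $\eps t\to0$ we have $\Gamma=(3\pi^2t)^{1/3}+3/4+o(1)$, in agreement with the critical asymptotics of \cite{MS}. When $\eps^2t\to s\in(0,\infty]$, Theorems \ref{main} and \ref{double} show that the conditional mean at time $t$, divided by the Yaglom mean, tends to $e^{-\pi^2/s}$. Thus the Yaglom mean is reached on the time scale $\eps^{-2}$.

In a second paper \cite{BLMSp}, Berestycki, Liu, Mallein and Schweinsberg determined, up to a bounded error and for $t=O(\eps^{-2})$, the position from which a particle has a good chance of having descendants at time $t$. They left the range $t\gg\eps^{-2}$ open. As a by-product of our proof we remove the bounded error and reach all times $t=e^{o(1/\eps)}$. We do not treat larger times in this statement.

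\begin{Theo}\label{front}
Let $\lambda(\eps,t)=2(\eps t+\Gamma(\eps,t))/(\rho+\sqrt2)$. If $\eps\to0$, $t\to\infty$ and $\eps\log t\to0$, then $P^{\lambda(\eps,t)+z}_{-\rho}(N_t>0)\to w(z)$ for every $z\in\mathbb R$.
\end{Theo}

The proofs use sub- and supersolutions of the Fisher--KPP equation rather than the spinal decomposition of \cite{Liu}. They make rigorous, and refine, a picture due to Derrida and Simon \cite{DS}, who matched a sine profile to the critical wave at a moving point and obtained, nonrigorously, the arctangent law for the motion of that point. The exponent $\pi^2/2$ can be guessed from their formulas. The logarithmic correction to that motion appears in \cite{BLMSp}. Building barriers from a travelling wave and a solution of a linear Dirichlet problem is an idea we take from Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR}, and the Gaussian factor in our barriers is the classical one for moving boundaries \cite{Novikov,Roberts}. For the equation on the whole line, the analogue of $K_\eps$ was expanded near criticality by Brunet \cite{Brunet}. What we add is a pair of barriers, valid uniformly in $\eps$ and $t$, which are close enough to each other to identify the constant and the next term.

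By \eqref{HH} and the identity $2/\rho^2=1/(1+\eps)$, Theorem \ref{main} is a consequence of the next proposition. Define
\[
K^*_\eps=\sqrt2\,\pi^2\kappa\,\eps^{-9/4}\exp\bigg\{-\frac{\pi^2}{2\sqrt\eps}-\frac{2\pi^2-3}{24}\sqrt\eps\bigg\}.
\]

\begin{Prop}\label{K}
Fix $x>0$. As $\eps\to0$, uniformly in $t\geq\eps^{-5}$,
\[
\frac{\sqrt{2\pi t^3}}{x}e^{-\rho x+\eps t}P^x_{-\rho}(N_t>0)=K^*_\eps\Big(1+O\Big(\eps\log^3\frac1\eps\Big)\Big).
\]
\end{Prop}

Section 2 collects facts about the travelling wave and the survival probability. Proposition \ref{K} is proved in Section 3, and Theorems \ref{double} and \ref{front} in Section 4. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ is bounded above and below by positive constants. The letters $c$ and $C$ denote positive constants that may change from line to line. Table \ref{table} lists the main notation.

\begin{table}[!ht]
\centering
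\begin{tabular}{c|p{11cm}}
\toprule
$u(t,x)$, $v(t,x)$ & $P^x_{-\rho}(N_t>0)$ and $e^{-\rho x+\eps t}u(t,x)$.\\
$\sigma$, $\bar\rho$ & $\rho-\sqrt2$ and $(\rho+\sqrt2)/2$; thus $\eps=\sigma\bar\rho$ and $\bar\rho=\rho-\sigma/2$.\\
$\ell$ & the length scale $\pi/\sqrt{2\eps}$.\\
$p_t(x,y)$ & the transition density of driftless Brownian motion killed at $0$.\\
$w_0(z)$ & $-ze^{\sqrt2z}$, a solution of \eqref{wave} linearized at $0$.\\
$U_\pm$, $L_\pm$, $F_\pm$ & the barriers, the positions of their fronts, and their speeds.\\
\bottomrule
\end{tabular}
\caption{\textit{Main notation}}\label{table}
\end{table}

\section{Preliminary results}

We begin with the wave. It is classical that \eqref{wave} has an increasing solution, that this solution is unique up to translation, and that $w(z)\sim C|z|e^{\sqrt2z}$ as $z\to-\infty$ for some $C>0$; see \cite{Bramson,Harris}.

\begin{Lemma}\label{Lwave}
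Exactly one translate of the wave satisfies $\int ze^{-\sqrt2z}w^2dz=0$. For this translate, $0\leq w'/w\leq\sqrt2$. Moreover, on $(-\infty,-1]$ the function $\vartheta=w/w_0-\kappa$ is nonnegative, and $\vartheta$, $\vartheta'$ and $\vartheta''$ are $O(|z|e^{\sqrt2z})$.
\end{Lemma}

\begin{proof}
Let $I_j=\int z^je^{-\sqrt2z}w^2dz$ for $j=0,1$. Replacing $w$ by $w(\cdot+a)$ changes $I_1$ into $e^{\sqrt2a}(I_1-aI_0)$, which gives the first claim. The function $W=e^{-\sqrt2z}w$ satisfies $W''=2e^{-\sqrt2z}w^2$. It is convex and tends to $0$ at $+\infty$, so $W'\leq0$, which means $w'/w\leq\sqrt2$. Also,
\[
W(z)=\int_z^\infty(y-z)W''(y)\,dy=2I_1-2I_0z+R(z),\qquad R(z)=\int_{-\infty}^z(z-y)W''(y)\,dy\geq0.
\]
For our translate $I_1=0$ and $2I_0=\kappa$, so $\vartheta=R/|z|$. Finally $R$, $R'$ and $R''$ are $O(z^2e^{\sqrt2z})$ on $(-\infty,-1]$, because $W''$ is.
\end{proof}

Next we turn to the survival probability. Define
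\[
\A U=\partial_tU-\tfrac12\partial_x^2U+\rho\,\partial_xU-U,\qquad \M[U]=\A U+U^2.
\]
By McKean's argument \cite{McKean} (see also \cite{DS,HH}), $u$ is a classical solution of $\M[u]=0$ on $(0,\infty)^2$. It is continuous up to the boundary except at the corner, with $u(t,0)=0$ and $u(0,x)=1$. It follows that
\begin{equation}\label{veq}
\partial_tv=\tfrac12\partial_x^2v-uv,\qquad v(t,0)=0.
\end{equation}
We will use the following standard comparison principle. Let $U_1,U_2$ be bounded and $C^{1,2}$ on $(0,\infty)^2$, with $\M[U_1]\leq0\leq\M[U_2]$, and suppose that $\limsup(U_1-U_2)\leq0$ at every boundary point of the quadrant. Then $U_1\leq U_2$. Indeed, $U_1-U_2$ is a bounded subsolution of a linear parabolic equation with bounded coefficients, to which the maximum principle \cite[Chapter 2]{Friedman} applies.

The reflection principle gives $p_t(x,y)=\sqrt{2/(\pi t)}\,e^{-(x^2+y^2)/(2t)}\sinh(xy/t)$, and therefore
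\begin{equation}\label{kernel}
\frac{2xy}{\sqrt{2\pi t^3}}\,e^{-(x^2+y^2)/(2t)}\leq p_t(x,y)\leq\frac{2xy}{\sqrt{2\pi t^3}}.
\end{equation}

\begin{Lemma}\label{Lmoment}
Let $\mu=\eps/(2\rho)$. For all $t,x>0$,
\begin{equation}\label{crude}
u(t,x)\leq xe^{2x}t^{-3/2},\qquad v(t,x)\leq1,\qquad u(t,x)v(t,x)\leq e^{-\mu x/2-\mu^2t/2}.
\end{equation}
If $x$ is fixed, $\eps\to0$ and $t\to\infty$, then
\begin{equation}\label{mean}
E^x_{-\rho}[N_t]\sim\frac{xe^{\rho x-\eps t}}{\sqrt{2\pi t^3}}.
\end{equation}
\end{Lemma}

\begin{proof}
The many-to-one formula and Girsanov's theorem give
\[
u(t,x)\leq E^x_{-\rho}[N_t]=e^{\rho x-\eps t}\int_0^\infty p_t(x,y)e^{-\rho y}dy.
\]
With \eqref{kernel}, this yields \eqref{mean} and the first bound in \eqref{crude}. It also shows that $v\leq1$. Since $e^{-\rho y}\leq e^{-\mu y}$ and $p_t$ is at most the Gaussian kernel, it shows that $v\leq e^{-\mu x+\mu^2t/2}$ as well. Finally, $u\leq1$ implies
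\[
u\leq u^{\mu/(2\rho)}\leq e^{(\rho x-\eps t)\mu/(2\rho)}=e^{\mu x/2-\mu^2t}.
\]
Multiplying the last two bounds completes the proof.
\end{proof}

\section{Upper and lower bounds}

\subsection{Proof outline}

The function $u(t,\cdot)$ is a front which retreats from the origin. The proof of Proposition \ref{K} has three steps.
\begin{itemize}
\item We trap $u$ between two explicit barriers, at the cost of a time shift $t_0$ that does not depend on $\eps$. Such a shift changes $K_\eps$ only by the factor $e^{\eps t_0}$. This is why no information about the initial evolution is needed.
\item We follow the barriers until their fronts reach $\eps^{-2}$, and compute their contribution to $\int yv\,dy$ at that moment.
\item From then on, the nonlinear term in \eqref{veq} is negligible.
\end{itemize}

We first describe the fronts. Let $\gamma$ and $L_0$ be large constants, to be chosen in Lemma \ref{Lbarrier}. Put $b=(\pi^2+3)/(12\sqrt2)$ and, for $l\geq L_0$,
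\[
h(l)=\eps+\frac{\log^2l}{l^2},\qquad
D_\pm(l)=\bar\rho-\frac{3}{2l}+\frac{b}{l^2}\pm\frac{3\gamma h(l)}{l},\qquad
F_\pm(l)=\frac{1}{D_\pm(l)}\Big(\eps+\frac{\pi^2}{2l^2}\Big).
\]
Define $L_\pm$ by $\dot L_\pm=F_\pm(L_\pm)$ and $L_\pm(0)=L_0$. We usually drop the sign, and $L$, $F$, $D$, $h$ then stand for $L_\pm(t)$ and the values of $F_\pm$, $D_\pm$, $h$ at that point.

To the left of the front we use a corrected sine profile. For $0\leq y\leq3/2$, let
\[
S_0(y)=\frac{\sin\pi y}{\pi},\qquad
\varphi(y)=\frac{\pi^2}{2\sqrt2}\Big(y^2-\frac13+\frac1{2\pi^2}\Big),\qquad
g(y)=\int_1^y\frac{2}{S_0(r)^2}\int_1^r\varphi(s)S_0(s)^2\,ds\,dr.
\]
Because $\int_0^1y^2\sin^2(\pi y)\,dy=\frac16-\frac1{4\pi^2}$, we have $\int_0^1\varphi S_0^2=0$. The inner integral in the definition of $g$ therefore vanishes to third order at both $r=0$ and $r=1$. Hence $g$ is smooth on $[0,3/2]$, with $g(1)=0$, and
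\begin{equation}\label{corrector}
\tfrac12(S_0g)''+\tfrac{\pi^2}{2}S_0g=\varphi S_0.
\end{equation}
For $0\leq x\leq L$, set
\begin{equation}\label{Phi}
\Phi(t,x)=L\,S_0\Big(\frac xL\Big)\Big(1+Fg\Big(\frac xL\Big)\Big)e^{\Psi(t,x)},\qquad
\Psi(t,x)=\rho(x-L)+\frac{F}{2L}(L^2-x^2).
\end{equation}
In the variable $z=x-L$ we have $\Phi=w_0(z)H_0(t,z)$, where
\begin{equation}\label{H0}
H_0(t,z)=\frac{\sin(\pi z/L)}{\pi z/L}\Big(1+Fg\Big(1+\frac zL\Big)\Big)\exp\Big\{(\sigma-F)z-\frac{Fz^2}{2L}\Big\}.
\end{equation}
This formula defines a smooth function for $-L\leq z\leq1$.

The barriers are obtained, in essence, by replacing $w_0$ with $w$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $H=1+\chi(z)(H_0-1)$, so that $H=1$ for $z\geq1$, and let $\eta=\pm\gamma h$. For $t,x\geq0$, define
\[
U_\pm(t,x)=e^{\eta}H(t,z)\Big(\kappa w_0(z)+\chi(2-x)\big(w(z)-\kappa w_0(z)\big)\Big).
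\]
These functions are smooth and vanish at $x=0$. They satisfy
\begin{align}
U_\pm&=e^\eta w(z)H(t,z) &&\text{for } x\geq2,\label{inner}\\
U_\pm&=e^\eta J\Phi,\quad\text{where } J=\kappa+\chi(2-x)\vartheta(z), &&\text{for } z\leq-1.\label{outer}
\end{align}

\begin{Lemma}\label{Lbarrier}
There exist constants $\gamma$, $L_0$, $t_0$ and $\eps_0>0$ such that, for all $\eps\leq\eps_0$, $t>0$ and $x>0$,
\[
U_-(t,x)\leq u(t,x),\qquad u(t+t_0,x)\leq U_+(t,x).
\]
Furthermore, $U_\pm\leq C$ and, for $l\geq L_0$,
\begin{equation}\label{Frough}
F_\pm(l)\asymp\eps+l^{-2},\qquad F_\pm(l)-\sigma=O(l^{-2}+\eps/l).
\end{equation}
\end{Lemma}

Outside the proof of Lemma \ref{Lbarrier}, these four constants are regarded as fixed. The next lemma integrates the equation of motion. Write $G(\xi)=\xi-\arctan\xi$, so that $G'(\xi)=\xi^2/(1+\xi^2)$.

\begin{Lemma}\label{Ltime}
Let $L=L_\pm(t)$, $\xi=L/\ell$ and $m=\min(L,\ell)$. For small $\eps$, uniformly in $t\geq0$,
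\[
\eps t=\bar\rho\ell\,G(\xi)-\frac34\log(1+\xi^2)+\frac b\ell\arctan\xi+O\big(\eps\log^3m+\eps G'(\xi)\log L\big).
\]
\end{Lemma}

Let $\Lambda=\eps^{-2}$, define $T_\pm$ by $L_\pm(T_\pm)=\Lambda$, and put $v_\pm(y)=e^{-\rho y+\eps T_\pm}U_\pm(T_\pm,y)$. By \eqref{Frough}, $T_\pm\asymp\eps^{-3}$.

\begin{Lemma}\label{Lmass}
For either sign, both $2\int_0^{\Lambda/2}yv_\pm(y)\,dy$ and $2\int_0^\infty yv_\pm(y)\,dy$ are equal to $K^*_\eps\big(1+O(\eps\log^3(1/\eps))\big)$.
\end{Lemma}

\begin{Lemma}\label{Llinear}
Fix $x>0$ and let $T\asymp\eps^{-3}$. For small $\eps$ and all $t\geq\eps^{-5}$,
\[
0\leq\frac{\sqrt{2\pi t^3}}{x}\bigg(\int_0^\infty p_{t-T}(x,y)v(T,y)\,dy-v(t,x)\bigg)\leq Ce^{-c/\eps}.
\]
\end{Lemma}

We deduce Proposition \ref{K} from these lemmas in Section 3.2 and prove them in Section 3.3.

\subsection{Proof of the upper and lower bounds}

\begin{proof}[Proof of Proposition \ref{K}]
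Let $t\geq\eps^{-5}$. For the upper bound, take $T=T_++t_0$. Lemma \ref{Lbarrier} gives $v(T,\cdot)\leq e^{\eps t_0}v_+$. By Lemma \ref{Llinear} and \eqref{kernel},
\[
\frac{\sqrt{2\pi t^3}}{x}v(t,x)\leq\Big(\frac{t}{t-T}\Big)^{3/2}e^{\eps t_0}\cdot2\int_0^\infty yv_+(y)\,dy=(1+O(\eps))\cdot2\int_0^\infty yv_+(y)\,dy.
\]
For the lower bound, take $T=T_-$, so that $v(T,\cdot)\geq v_-$. For $y\leq\Lambda/2$ we have $(x^2+y^2)/(t-T)=O(\eps)$. Hence Lemma \ref{Llinear} and \eqref{kernel} give
\[
\frac{\sqrt{2\pi t^3}}{x}v(t,x)\geq(1-C\eps)\cdot2\int_0^{\Lambda/2}yv_-(y)\,dy-Ce^{-c/\eps}.
\]
Since $e^{-c/\eps}=o(\eps K^*_\eps)$, the result follows from Lemma \ref{Lmass}.
\end{proof}

\subsection{Proofs of Lemmas}

\begin{proof}[Proof of Lemma \ref{Lbarrier}]
We choose first $\gamma$ large, then $L_0$ large, then $\eps_0$ small, always so that $\gamma h(l)\leq1$ for $l\geq L_0$. In Steps 1 to 4, the constants $c$, $C$ and those implied by $O(\cdot)$ and $\asymp$ do not depend on $\gamma$, $L_0$ or $\eps$.

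\medskip\noindent\textit{Step 1: the speed.}
For $l\geq L_0$ we have $|h'|\leq2h/l$. Since $\gamma h\leq1$, it follows that $D=\bar\rho+O(1/l)$ and $D'=O(l^{-2})$. Using $\eps/\bar\rho=\sigma$ and $\bar\rho=\sqrt2+O(\eps)$, we obtain $F\asymp\eps+l^{-2}$, so $F=O(h)$, and
\begin{equation}\label{Ffine}
F(l)-\sigma=\frac{\pi^2}{2\sqrt2\,l^2}+O\Big(\frac1{l^3}+\frac\eps l\Big),\qquad
F'(l)=-\frac{\pi^2}{\sqrt2\,l^3}+O\Big(\frac h{l^2}\Big).
\end{equation}
This proves \eqref{Frough}. As $F\leq C/\gamma$, we may assume that $|Fg|\leq1/2$. Then $U_\pm>0$ for $x>0$. Put $\delta=L^{-2}+\eps/L$. We record that
\begin{equation}\label{delta}
|F-\sigma|+\frac FL+|\dot F|=O(\delta),\qquad \delta\log^2L=O(h),\qquad|\dot\eta|\leq\frac{2\gamma Fh}{L}.
\end{equation}

\medskip\noindent\textit{Step 2: the linear part.}
Write $y=x/L$ and $S(t,y)=S_0(y)(1+Fg(y))$, so that $\Phi=Le^\Psi S$. We have
\[
\partial_x\Psi=\rho-Fy,\qquad\partial_x^2\Psi=-\frac FL,\qquad
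\partial_t\Psi=-\rho F+\frac{F^2}{2}(1+y^2)+\frac{LFF'}{2}(1-y^2).
\]
In $\A\Phi$ the terms containing $\partial_yS$ cancel, and we find
\[
\A\Phi=Le^\Psi\Big(\partial_tS-\frac{\partial_y^2S}{2L^2}+VS\Big),\qquad
V=\eps-F\Big(\rho-\frac F2-\frac3{2L}\Big)+\frac{LFF'}{2}(1-y^2).
\]
By \eqref{corrector}, $-\frac12\partial_y^2S=\frac{\pi^2}2S-F\varphi S_0$. Therefore, for $0<x<L$,
\begin{equation}\label{APhi0}
\frac{\A\Phi}{\Phi}=V+\frac{\pi^2}{2L^2}+\frac{FF'g-F\varphi/L^2}{1+Fg}=V+\frac{\pi^2}{2L^2}-\frac{F\varphi}{L^2}+O\Big(\frac{Fh}{L}\Big).
\end{equation}
Now use $\eps+\pi^2/(2L^2)=FD$, then $\bar\rho=\rho-\sigma/2$ and \eqref{Ffine}:
\begin{align*}
\frac1F\Big(V+\frac{\pi^2}{2L^2}\Big)&=\frac{F-\sigma}{2}+\frac b{L^2}\pm\frac{3\gamma h}{L}+\frac{LF'}{2}(1-y^2)\\
&=\frac1{L^2}\Big(b-\frac{\pi^2}{4\sqrt2}+\frac{\pi^2y^2}{2\sqrt2}\Big)+\frac hL\big(\pm3\gamma+O(1)\big).
\end{align*}
The value of $b$ was chosen so that the coefficient of $L^{-2}$ equals $\varphi(y)$. Thus \eqref{APhi0} becomes $\A\Phi/\Phi=(\pm3\gamma+O(1))Fh/L$. With the bound on $\dot\eta$ in \eqref{delta}, we conclude that for $\gamma$ large,
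\begin{equation}\label{margin1}
\pm\Big(\dot\eta+\frac{\A\Phi}{\Phi}\Big)\geq\frac{\gamma Fh}{2L}\geq cL^{-5},\qquad0<x<L.
\end{equation}

\medskip\noindent\textit{Step 3: the factor $H$.}
Here time derivatives are taken at fixed $z$. From \eqref{H0}, \eqref{delta} and $g(1)=0$, we get
\begin{align}
&|H-1|+|\partial_zH|+|\partial_z^2H|+|\partial_tH|=O(\delta)&&\text{for }z\geq-1,\label{H1}\\
&\log H=O(\delta z^2),\quad\partial_zH/H=O(\delta|z|)&&\text{for }-L/2\leq z\leq-1.\label{H2}
\end{align}
Also $H\leq C$ everywhere, because $|\sigma-F|L=O(1)$. We may assume that $6\log L\leq L/2$. For $z\geq-6\log L$, these estimates and \eqref{delta} give $\log(e^\eta H)=\pm\gamma h+O(h)$. For $\gamma$ large, $\pm\log(e^\eta H)$ thus lies between $\gamma h/2$ and $3/2$. Since $|e^a-1|\geq|a|/2$ when $|a|\leq3/2$,
\begin{equation}\label{margin2}
\pm(e^\eta H-1)\geq\frac{\gamma h}{4},\qquad z\geq-6\log L.
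\end{equation}

\medskip\noindent\textit{Step 4: the inequalities $\pm\M[U_\pm]\geq0$.}
In the variables $(t,z)$, we have $\A=\B-1$ with $\B=\partial_t-\frac12\partial_z^2+(\rho-F)\partial_z$. For any smooth $f=f(z)$,
\[
\A(fH)=H\big(-\tfrac12f''+\sqrt2f'-f\big)+f'\big((\sigma-F)H-\partial_zH\big)+f\,\B H.
\]
The first bracket equals $-w^2$ when $f=w$, and $0$ when $f=w_0$. Writing $U=U_\pm$ and using \eqref{inner}, we obtain
\begin{align}
\frac{\M[U]}{U}&=\dot\eta+w(e^\eta H-1)+\frac{w'}{w}\Big(\sigma-F-\frac{\partial_zH}{H}\Big)+\frac{\B H}{H}&&\text{for }x\geq2,\label{MU}\\
\frac{\A\Phi}{\Phi}&=\frac{w_0'}{w_0}\Big(\sigma-F-\frac{\partial_zH}{H}\Big)+\frac{\B H}{H}&&\text{for }-L<z<0.\label{APhi}
\end{align}
We distinguish three regions.

First, let $z\geq-1$. By \eqref{delta}, \eqref{H1} and Lemma \ref{Lwave}, the last two terms of \eqref{MU} are $O(h)$. By \eqref{margin2},
\[
\pm\frac{\M[U]}{U}\geq h\Big(\frac{\gamma w(-1)}{4}-C-\frac{C\gamma}{L}\Big),
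\]
which is positive when $\gamma$ and $L_0$ are large.

Second, let $-6\log L\leq z\leq-1$. Subtracting \eqref{APhi} from \eqref{MU} gives
\[
\frac{\M[U]}{U}=\Big(\dot\eta+\frac{\A\Phi}{\Phi}\Big)+w(e^\eta H-1)+\frac{\vartheta'}{\kappa+\vartheta}\Big(\sigma-F-\frac{\partial_zH}{H}\Big).
\]
Lemma \ref{Lwave} shows that $\vartheta'/(\kappa+\vartheta)=O(w)$, so the last term is $O(w\delta\log L)=O(wh)$ by \eqref{delta} and \eqref{H2}. Then \eqref{margin1} and \eqref{margin2} yield $\pm\M[U]/U\geq wh(\gamma/4-C)$, which is positive when $\gamma$ is large.

Third, let $-L<z\leq-6\log L$. Returning to the variables $(t,x)$ and using \eqref{outer},
\[
\frac{\M[U]}{U}=\Big(\dot\eta+\frac{\A\Phi}{\Phi}\Big)+\frac1J\Big(\partial_tJ-\frac12\partial_x^2J+\Big(\rho-\frac{\partial_x\Phi}{\Phi}\Big)\partial_xJ\Big)+U.
\]
By Lemma \ref{Lwave}, $J\geq\kappa$, and the derivatives of $J$ that appear here are $O(|z|e^{\sqrt2z})$. They vanish for $x\leq1$, while for $1\leq x\leq L-1$,
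\[
\frac{\partial_x\Phi}{\Phi}=\rho-Fy+\frac\pi L\cot(\pi y)+O\Big(\frac FL\Big)=O(1).
\]
Since $H\leq C$, we also have $U=O(|z|e^{\sqrt2z})$. The last two terms are therefore $O(e^z)=O(L^{-6})$. By \eqref{margin1}, $\pm\M[U]>0$ when $L_0$ is large.

\medskip\noindent\textit{Step 5: comparison.}
Now fix $\gamma$ and $L_0$. In the third region $U_\pm\leq CL^{-6}\leq1$. In the other two, $U_\pm\leq C$, and $U_-\leq1$ by \eqref{margin2}. Thus $U_-(0,\cdot)\leq1=u(0,\cdot)$ on $(0,\infty)$. Moreover $U_-$ is continuous and vanishes on $\{x=0\}$, corner included, while $u\geq0$. The comparison principle gives $U_-\leq u$.

For the upper barrier, $\eta\geq\gamma L_0^{-2}\log^2L_0$ at time $0$. As $w(+\infty)=1$, there is a constant $z_0\geq1$, independent of $\eps$, such that $U_+(0,x)\geq1$ for $x\geq L_0+z_0$. Next, $U_+(0,x)\geq\kappa\Phi(0,x)$ for $x\leq L_0-1$ by \eqref{outer}, and $U_+(0,x)\geq w(-1)$ for $x\geq L_0-1$ by \eqref{margin2}. Hence there is $c_0>0$, independent of $\eps$, with $U_+(0,x)\geq c_0x$ on $[0,L_0+z_0]$. Choose $t_0$ so that $e^{2(L_0+z_0)}t_0^{-3/2}\leq c_0$. Then $u(t_0,\cdot)\leq U_+(0,\cdot)$ by \eqref{crude}, and the comparison principle completes the proof.
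\end{proof}

\begin{proof}[Proof of Lemma \ref{Ltime}]
Since $\pi^2/(2\eps)=\ell^2$, the equation of motion gives
\[
\eps t=\int_{L_0}^L\frac{\eps\,dl}{F_\pm(l)}=\int_{L_0}^L\frac{l^2}{l^2+\ell^2}\Big(\bar\rho-\frac3{2l}+\frac b{l^2}\pm\frac{3\gamma h(l)}{l}\Big)dl.
\]
Integrating the first three terms over $[0,L]$ produces the three main terms of the lemma, and their integrals over $[0,L_0]$ are $O(\ell^{-2})=O(\eps)$. The fourth term contributes at most $3\gamma$ times
\[
\int_{L_0}^L\frac{\log^2l}{l(l^2+\ell^2)}\,dl+\eps\int_{L_0}^LG'\Big(\frac l\ell\Big)\frac{dl}{l}.
\]
Splitting the first integral at $\ell$ shows that it is $O(\ell^{-2}\log^3m)$. Since $G'$ is increasing, the second expression is at most $\eps G'(\xi)\log L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lmass}]
Let $T=T_\pm$ and $F=F_\pm(\Lambda)$, and put $\Theta=\eps T-\rho\Lambda+F\Lambda/2$. By \eqref{Frough}, $F=\sigma+O(\eps^3)$. In particular $F\Lambda\asymp1/\eps$ and $\Theta=\eps T-\bar\rho\Lambda+O(\eps)$.

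At time $T$ we have $\eta=O(\eps)$ and $F=O(\eps)$. By \eqref{Phi}, \eqref{outer} and Lemma \ref{Lwave}, for $y\leq\Lambda/2$,
\[
v_\pm(y)=\kappa e^\Theta\,y\,e^{-Fy^2/(2\Lambda)}\Big(1+O\Big(\eps+\frac{y^2}{\Lambda^2}\Big)\Big).
\]
Computing the Gaussian integrals and using $1/(F\Lambda)=O(\eps)$, we get
\begin{equation}\label{mass}
2\int_0^{\Lambda/2}yv_\pm(y)\,dy=\kappa\sqrt{2\pi}\,\Big(\frac\Lambda\sigma\Big)^{3/2}e^\Theta\,(1+O(\eps)).
\end{equation}
For $\Lambda/2\leq y\leq\Lambda-1$, the same formulas give $v_\pm(y)\leq C\Lambda e^{\Theta-F\Lambda/8}$. For $y\geq\Lambda-1$, the bound $U_\pm\leq C$ gives $v_\pm(y)\leq Ce^{\Theta-F\Lambda/2}e^{-\rho(y-\Lambda)}$. Thus $\int_{\Lambda/2}^\infty yv_\pm\,dy=O(\Lambda^3e^{\Theta-c/\eps})$, and \eqref{mass} also holds for the integral over $(0,\infty)$.

It remains to evaluate $\Theta$. We apply Lemma \ref{Ltime} with $L=\Lambda$. Here $\arctan\xi=\pi/2+O(\ell/\Lambda)$ and $\ell^2/\Lambda=O(\eps)$, so
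\[
\Theta=-\frac{\pi\bar\rho\ell}{2}-\frac32\log\frac\Lambda\ell+\frac{\pi b}{2\ell}+O\Big(\eps\log^3\frac1\eps\Big).
\]
From $\bar\rho=\sqrt2\,(1+\eps/4+O(\eps^2))$ and $\sigma=\eps/\bar\rho$ we obtain
\[
\frac{\pi\bar\rho\ell}{2}=\frac{\pi^2}{2\sqrt\eps}+\frac{\pi^2}{8}\sqrt\eps+O(\eps^{3/2}),\qquad
\frac{\pi b}{2\ell}=\frac{\pi^2+3}{24}\sqrt\eps,\qquad
\frac\ell\sigma=\pi\eps^{-3/2}(1+O(\eps)).
\]
When these expressions are inserted in \eqref{mass}, the powers of $\Lambda$ cancel and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Llinear}]
As $v$ is bounded, Duhamel's formula for \eqref{veq} reads
\[
\int_0^\infty p_{t-T}(x,y)v(T,y)\,dy-v(t,x)=\int_T^t\int_0^\infty p_{t-s}(x,y)\,u(s,y)v(s,y)\,dy\,ds.
\]
The right side is nonnegative. We bound $uv$ by \eqref{crude}, and use \eqref{kernel} for $s\leq t/2$ and $\int p_{t-s}(x,y)\,dy\leq1$ for $s\geq t/2$. After multiplication by $\sqrt{2\pi t^3}/x$, the right side is at most
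\[
2^{5/2}\int_T^\infty\!\!\int_0^\infty ye^{-\mu y/2-\mu^2s/2}\,dy\,ds+\frac{\sqrt{2\pi t^3}}{x}\cdot\frac{2}{\mu^2}e^{-\mu^2t/4}
\leq\frac{C}{\mu^4}e^{-\mu^2T/2}+\frac{C}{x\mu^5}e^{-\mu^2t/8}.
\]
Since $\mu\asymp\eps$, $T\asymp\eps^{-3}$ and $t\geq\eps^{-5}$, this is $O(e^{-c/\eps})$.
\end{proof}

\section{The double limit}

\subsection{Proofs of Theorems \ref{double} and \ref{front}}

Both theorems rest on the fact that the two fronts are asymptotically at the same place. Recall that $\bar\rho\,\lambda(\eps,t)=\eps t+\Gamma(\eps,t)$.

\begin{Lemma}\label{Lfront}
If $\eps\to0$, $t\to\infty$ and $\eps\log t\to0$, then $L_-(t)$ and $L_+(t-t_0)$ tend to infinity, and both are equal to $\lambda(\eps,t)+o(1)$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{front}]
By Lemma \ref{Lbarrier}, $U_-(t,\cdot)\leq u(t,\cdot)\leq U_+(t-t_0,\cdot)$. For both barriers $L\to\infty$ and $\eps\to0$, so $\eta\to0$ and $H\to1$ locally uniformly in $z$. By \eqref{inner} and Lemma \ref{Lfront}, the values of both barriers at $\lambda(\eps,t)+z$ tend to $w(z)$.
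\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
In view of \eqref{mean}, we must show that
\begin{equation}\label{goal}
u(t,x)\sim\kappa x\,e^{\rho x-\eps t-\Gamma(\eps,t)}.
\end{equation}
By passing to subsequences, we may treat the cases $t\leq\eps^{-5}$ and $t\geq\eps^{-5}$ separately.

Suppose that $t\leq\eps^{-5}$, so that Lemma \ref{Lfront} applies. For each of $U_-(t,x)$ and $U_+(t-t_0,x)$, we have $\eta\to0$, $J\to\kappa$, $F\to0$ and, by \eqref{Frough}, $(F-\sigma)L\to0$. By \eqref{Phi} and \eqref{outer}, each of them is asymptotic to
\[
\kappa x\,e^{\rho x-\rho L+\sigma L/2}=\kappa x\,e^{\rho x-\bar\rho L}.
\]
Now \eqref{goal} follows from Lemmas \ref{Lbarrier} and \ref{Lfront}.

Suppose that $t\geq\eps^{-5}$. Then $\theta\sim\eps^{3/2}t/\pi$ and $\sqrt\eps\,\theta\to\infty$, so $\Gamma=\pi^2/(2\sqrt\eps)+\frac32\log(\eps^{3/2}t/\pi)+o(1)$. This says that $\kappa e^{-\Gamma}\sim K^*_\eps/\sqrt{2\pi t^3}$, and \eqref{goal} follows from Proposition \ref{K}.
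\end{proof}

\subsection{Proof of Lemma \ref{Lfront}}

Let $L=L_\pm(t)$, and keep the notation of Lemma \ref{Ltime}. By \eqref{Frough}, $ct^{1/3}\leq L\leq L_0+Ct$. Hence $m\to\infty$ and $\eps\log L\to0$. The same bounds show that the speed of the front tends to $0$ uniformly on $[t-t_0,t]$, so $L_+(t-t_0)=L_+(t)+o(1)$. It is therefore enough to prove that $\bar\rho L=\eps t+\Gamma+o(1)$.

We have $G'(\xi)\asymp\eps m^2$ and $\ell^{-1}\arctan\xi=O(\eps m)$. So the last two terms in Lemma \ref{Ltime} are $o(G'(\xi))$. Define $\bar\theta$ by $\bar\rho\ell\,G(\bar\theta)=\eps t$. Since $\frac34\log(1+\xi^2)=G'(\xi)\psi(\xi)$, Lemma \ref{Ltime} becomes
\begin{equation}\label{invert}
\bar\rho\ell\,\big(G(\xi)-G(\bar\theta)\big)=G'(\xi)\big(\psi(\xi)+o(1)\big).
\end{equation}
We will use three elementary facts: $G(y)\asymp yG'(y)$ on $(0,\infty)$; the functions $\log G'(y)$, $\psi(y)$ and $\arctan y$ are Lipschitz in $\log y$; and, because $G(y)/y$ is increasing,
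\[
\big|\log(y_1/y_2)\big|\leq\big|\log\big(G(y_1)/G(y_2)\big)\big|.
\]
As $\psi(\xi)=O(\log L)$ and $\ell\xi=L$, equation \eqref{invert} shows that $G(\bar\theta)/G(\xi)=1+O(L^{-1}\log L)$. Therefore $\bar\theta/\xi=1+O(L^{-1}\log L)$. Applying the mean value theorem in \eqref{invert},
\[
\bar\rho\ell\,(\xi-\bar\theta)=\big(\psi(\xi)+o(1)\big)\big(1+O(L^{-1}\log L)\big)=\psi(\bar\theta)+o(1).
\]
Since $\bar\rho\ell\bar\theta=\eps t+\bar\rho\ell\arctan\bar\theta$, we arrive at
\[
\bar\rho L=\eps t+\bar\rho\ell\arctan\bar\theta+\psi(\bar\theta)+o(1).
\]
Finally, $\sqrt2\,\ell=\pi/\sqrt\eps$ and $\sqrt2\,\ell\,G(\theta)=\eps t$. Thus $G(\theta)/G(\bar\theta)=\bar\rho/\sqrt2=1+O(\eps)$, and so $\theta/\bar\theta=1+O(\eps)$. Replacing $\bar\rho\ell\arctan\bar\theta+\psi(\bar\theta)$ by $\Gamma=\sqrt2\,\ell\arctan\theta+\psi(\theta)$ therefore causes an error $O(\eps\ell)=O(\sqrt\eps)$. This proves the lemma. \qed

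\end{document}
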